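# Searching for gravitational wave echoes below the loudest-event threshold in catalogs of black hole binary events

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational wave echoes would show that a merger remnant has a reflecting structure in place of a horizon. Uchikata et al. found none in 34 events by testing the event p-values for uniformity, and the tightest limits now come from one loud event, GW250114. We determine how weak an echo a catalog of $N$ events can reveal, assuming Gaussian noise and a Euclidean source distribution. The amplitude reached by the p-value test falls no faster than $N^{-1/4}$. A search that scans $K$ separated delays in each event independently cannot beat the loudest event at leading order in large $K$, whatever $N$ is. We construct a search that does beat it. If the main signal carries information on the echo phase, the threshold is $\sqrt{2\ln K/(NJ)}$, where $J$ is the mean squared norm of the posterior-averaged template. No test has a lower threshold, and the gain over the loudest event grows as $N^{1/6}$. If the phase is random, the gain grows as $(\ln K)^{1/6}$, and for a single pulse the threshold is within a factor 1.25 of the best possible. These are theorems on sensitivity. We analyze no strain data and set no new observational limit.

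## I. Introduction

The remnants of binary black hole mergers observed so far agree with the Kerr solution [1]. Their prompt ringdown, however, depends mainly on the light ring and says little about the horizon. If a reflecting surface replaces the horizon, waves bounce between it and the potential barrier and escape as delayed pulses, called echoes [2].

Early evidence for echoes [3] has not been confirmed by template searches [1,4–6] or by minimally modeled searches [1,7,8]. Uchikata et al. [4] computed a p-value for each of 34 events of the third observing run. A Kolmogorov–Smirnov (KS) test showed no overall departure from uniformity, and they left tighter constraints to a larger catalog. Other catalog searches use event-level Bayes factors or p-values [1,5], or a common amplitude with the phase and surface location marginalized in each event [6].

The tightest constraints come from the loudest events analyzed singly. Wu et al. [8] limit the signal-to-noise ratio (SNR) of long-lived echo modes to about 5. Prasad et al. [9] use GW250114 to limit the surface reflectivity to 0.059 for delays of 12–300 ms. The loudest event is therefore the benchmark that a catalog search must beat.

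For equally loud events, coherent and incoherent stacking are known to gain $N^{1/2}$ and $N^{1/4}$ [10,11]. Yang et al. [11] align ringdown modes with phases predicted from the inspiral and allow for errors in the prediction. Passenger et al. [12] combine events coherently in a Gaussian-process test of general relativity. Echo parameters were already shared among events in Ref. [3]. These ideas are our starting point, but they do not determine the threshold for echoes. There the SNR distribution is heavy tailed, the delay error can span many cycles, and the surface location is unknown.

In this study we derive that threshold and give an explicit search that reaches it, exactly for predictable phases and up to a constant for random ones. We also prove that event-by-event searches cannot reach it. To our knowledge these thresholds and converse bounds are new.

Section II defines the signals and the catalog, and Section III defines the search. Section IV states the results, and Section V discusses their limitations. The proofs are in Appendices A–C.

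## II. Template waveforms

### A. Echoes of one event

We call the inspiral, merger and ringdown the *main signal*. Let $x_i$ be the whitened network strain of event $i$ in a window after the main signal. We treat it as a finite-dimensional vector with the usual inner product $(\cdot|\cdot)$, and write

$$x_i=n_i+A\,X_i,\qquad \|X_i\|\le\rho_i . \tag{1}$$

Here $\rho_i$ is the SNR of the main signal, taken as known, and $\rho_{\max}=\max_i\rho_i$. The $n_i$ are independent standard Gaussian vectors, independent of the main data and of the $X_i$. The null hypothesis is $A=0$. When $\|X_i\|=\rho_i$, the amplitude $A$ is the ratio of echo SNR to main SNR. The injections of Ref. [4] have $A=0.3$.

A *surface model* $k\in\{1,\dots,K\}$ fixes the parameters common to all remnants, such as the surface location, reflection phase and decay rate. Given $k$ and the main data, $X_i$ is still random, because the remnant mass $M$ and spin $\chi$ are uncertain. We take the $X_i$ to be independent and define

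$$m_i=\mathbb E X_i,\qquad C_i=\operatorname{Cov}X_i,\qquad I=\sum_i\|m_i\|^2 . \tag{2}$$

Expectations $\mathbb E$ are conditional on the main data, and the label $k$ is suppressed. Both moments follow from passing posterior samples through a template. Any template is allowed, including the repeated-pulse model [3] and the black hole perturbation (BHP) model [13] used in Ref. [4].

To count independent delays we use the following idealization, only where it is stated.

**Slot assumption.** Each window is an orthogonal sum of $K$ copies of one space, called slots. Under model $k$, $X_i$ lies in slot $k$, and its distribution within the slot does not depend on $k$.

### B. Catalog of events

A *Euclidean catalog* consists of $N$ independent, identically distributed events with [14]

$$\Pr(\rho>r)=(\rho_0/r)^3,\qquad r\ge\rho_0 . \tag{3}$$

Angle brackets denote the average over this population, so $\langle\rho^2\rangle=3\rho_0^2$. We put $\rho_c=N^{1/3}\rho_0$. The ratio $\rho_{\max}/\rho_c$ is of order one, since $\Pr(\rho_{\max}\le t\rho_c)\to e^{-1/t^3}$.

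We treat two kinds of echo.

* **Phase-locked echoes** have $J\equiv\langle\|m\|^2\rangle>0$. It is enough that the main signal predicts the echo phase imperfectly, in a fixed fraction of events.
* **Random-phase echoes** have $m_i=0$ and $C_i=\rho_i^2c(\rho_i)$, where $c(\rho)\to c\ne0$ as $\rho\to\infty$. We define

$$\kappa=\frac{\pi}{2}\operatorname{tr}c^{3/2}. \tag{4}$$

For one well-timed pulse with $\|X_i\|=\rho_i$ and a uniformly random phase, $c$ has two eigenvalues $1/2$, and $\kappa=\pi/(2\sqrt2)$.

## III. Method of analysis

### A. Search statistic

For a trial model $k$ and trial amplitude $A$, let $S_i=1+A^2C_i$ and $W_i=1-S_i^{-1}$. We use

$$\Lambda_k=\sum_i\Big[\tfrac12(x_i|W_ix_i)+A(S_i^{-1}m_i|x_i)-\tfrac{A^2}{2}(m_i|S_i^{-1}m_i)-\tfrac12\ln\det S_i\Big]. \tag{5}$$

This is the log-likelihood ratio of a Gaussian signal with the same two moments as the echo, a standard construction [15]. We do not assume that the echo is Gaussian. The linear term adds the predictable part of the echoes coherently. The quadratic term collects the energy of the remainder. Events are summed before the model is scanned.

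The sensitivity is governed by

$$G=\tfrac12A^2I+\tfrac12\sum_i\operatorname{tr}\big[A^2C_i-\ln(1+A^2C_i)\big]. \tag{6}$$

### B. Significance

We claim a detection when

$$\max_k\Lambda_k\ge\ln(K/\alpha). \tag{7}$$

Each $e^{\Lambda_k}$ is a ratio of normalized densities and has mean one under the null hypothesis. By Markov's inequality and the union bound, the false alarm probability is at most $\alpha$, for all $N$ and $K$. If several amplitudes are tried, $K$ in Eq. (7) is multiplied by their number.

### C. Searches used for comparison

A test has *level* $\alpha$ if its false alarm probability, given the main data, is at most $\alpha$. Its *power* is its detection probability.

A test is *sign-blind* if its decision is unchanged when $x_i\to-x_i$ for any single event. This holds whenever the overall echo phase is maximized, or uniformly marginalized, in each event. Examples are the BHP search of Ref. [4] and the searches of Refs. [6,8,9].

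Under the slot assumption, an *event-by-event scan* is a sign-blind test that is also unchanged when the slots of any single event are permuted. This class contains every way of combining event-level statistics that are maximized or uniformly averaged over delay and phase. It idealizes the treatment of the surface location in Refs. [6,8,9].

## IV. Results

### A. Bounds for a given catalog

The first three theorems hold for any fixed main data and involve no limit.

**Theorem 1 (power of the search).** *Suppose that the true model is in the bank, and that the true amplitude is $tA$ with $t\ge1$. If $G>\ln(K/\alpha)$ for that model, then test (7) misses the echoes with probability at most*

$$\frac{10\,t^4(1+A^2\rho_{\max}^2)\,G}{[G-\ln(K/\alpha)]^2}. \tag{8}$$

Trial amplitudes spaced by a factor 2 keep $t<2$.

For the converse bounds, define

$$\psi(s)=\min\Big(\frac{s^4}{4},\frac{s^2}{2}\Big),\qquad U=\sum_i\psi(Aq_i),\qquad q_i=\big(\mathbb E\|X_i-m_i\|^4\big)^{1/4}\le2\rho_i .$$

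Let $\mathrm{kl}(P,\alpha)=P\ln\frac P\alpha+(1-P)\ln\frac{1-P}{1-\alpha}$.

**Theorem 2 (all tests).** *Consider any test of level $\alpha$, and let the true amplitude be $A$.*

*(i) If its power against a given model is $P\ge\alpha$, then $\mathrm{kl}(P,\alpha)\le\frac12A^2I+U$.*

*(ii) Under the slot assumption, its power averaged over $k$ is, for all $u,v>0$, at most*

$$\alpha+\Big(\frac{e^{A^2I/2+u+v}}{K}\Big)^{1/2}+\frac{A^2I(1+A^2\rho_{\max}^2)}{u^2}+\frac{U+e^{-1}}{v}. \tag{9}$$

*(iii) If the test is sign-blind, both bounds hold with $I$ replaced by $0$ and $q_i$ by $\rho_i$.*

**Theorem 3 (event-by-event scans).** *Under the slot assumption, suppose that $A^2\rho_{\max}^2\le2r\ln K$ with $1/3\le r<1$. Then an event-by-event scan of level $\alpha$ has power at most*

$$\alpha+2A^2\Big(\sum_i\rho_i^4\Big)^{1/2}K^{-(1-r)^2/(8r)}. \tag{10}$$

### B. Thresholds for a Euclidean catalog

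We now average the power over catalogs. Define

$$A_{\rm loud}=\frac{\sqrt{2\ln K}}{\rho_{\max}},\qquad A_{\rm coh}=\sqrt{\frac{2\ln K}{NJ}},\qquad A_{\rm inc}=\frac{1}{\rho_c}\Big(\frac{\ln K}{\kappa}\Big)^{1/3}. \tag{11}$$

The first is the familiar threshold of a matched filter that scans $K$ delays in the loudest event. Our main result compares it with the other two.

**Theorem 4.** *Take a Euclidean catalog obeying the slot assumption. Fix $\alpha$ and $\theta>0$, and let $K\to\infty$ and $N/\ln K\to\infty$. Run test (7) at the amplitude $A$ under study. Powers are averaged over $k$.*

*(a) Let the echoes be phase-locked, with $A=\theta A_{\rm coh}$. If $\theta>1$, the power of test (7) tends to 1. If $\theta<1$, every test of level $\alpha$ has power at most $\alpha+o(1)$.*

*(b) Let the echoes have random phase, with $A=\theta A_{\rm inc}$. If $\theta>1$, the power of test (7) tends to 1. For any $\theta$, every test of level $\alpha$ has power at most $\alpha+3\theta^3/(\sqrt2\,\kappa)+o(1)$.*

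*(c) For either kind of echo, let $A=\theta A_{\rm loud}$ with $\theta<1$. Every event-by-event scan of level $\alpha$ has power at most $\alpha+o(1)$, however fast $N$ grows.*

Part (c) says that an event-by-event scan gains nothing at leading order from events other than the loudest. Test (7) lowers that threshold by the factors

$$\frac{A_{\rm loud}}{A_{\rm coh}}=\frac{\sqrt{NJ}}{\rho_{\max}}\sim N^{1/6},\qquad \frac{A_{\rm loud}}{A_{\rm inc}}=\sqrt2\,\kappa^{1/3}(\ln K)^{1/6}\,\frac{\rho_c}{\rho_{\max}} . \tag{12}$$

Both diverge, and the first is optimal, including its constant.

For a single random-phase pulse, the bound in part (b) is $\alpha+6\theta^3/\pi$. Power near one at small $\alpha$ then requires $\theta\ge(\pi/6)^{1/3}\simeq0.81$. No test can therefore improve on $A_{\rm inc}$ by more than a factor 1.25.

Reference [4] fixes the surface at a Planck distance, which corresponds to a small bank of models. The next result covers that case and needs no slot assumption.

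**Theorem 5.** *Take a Euclidean catalog of phase-locked echoes. Fix $K$ and $\alpha$, and let $N\to\infty$.*

*(a) Suppose that each p-value comes from a sign-blind statistic of one event and is uniform under the null hypothesis. The KS test has power at most $\alpha+o(1)$ when $A=o(N^{-1/4})$.*

*(b) A sign-blind test with power $P\ge\alpha$ requires $(A\rho_c)^3\ge(\sqrt2/3)\,\mathrm{kl}(P,\alpha)$. This holds for every $N$.*

*(c) Test (7) reaches any given power below 1 at $A=O(N^{-1/2})$. Every test of level $\alpha$ has power at most $\alpha+o(1)$ when $A=o(N^{-1/2})$.*

Thus the method of Ref. [4] improves at best as $N^{-1/4}$, and any sign-blind method at best as $N^{-1/3}$. Test (7) attains the optimal rate $N^{-1/2}$.

### C. Size of the gain

This subsection gives approximate estimates, which are not part of the theorems.

Consider one pulse of angular frequency $\omega$ and delay $\Delta t_{\rm echo}$, with $\|X\|=\rho$. Suppose that the delay error is Gaussian, with width $\sigma\propto1/\rho$, and write $\omega\sigma=\rho_*/\rho$. Averaging the pulse over this error gives $\|m\|^2\simeq\rho^2e^{-\rho_*^2/\rho^2}$. Equation (3) then yields

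$$J\simeq\frac{3\sqrt\pi}{2}\,\frac{\rho_0^3}{\rho_*}\,\operatorname{erf}(\rho_*/\rho_0). \tag{13}$$

A long delay makes $\rho_*$ large, but $J$ falls only as $1/\rho_*$, because rare loud events stay coherent. For the $n$th pulse of a train, $\rho_*$ is replaced by $n\rho_*$.

The intervals for GW150914 and GW231226 in Table 1 of Ref. [1] both give $\rho\,\sigma_{\ln M}\simeq\rho\,\sigma_\chi\simeq0.8$. The delay scales as $M[1+(1-\chi^2)^{-1/2}]$, so $\partial_\chi\ln\Delta t_{\rm echo}=0.73$ at $\chi=0.68$. Adding the two errors linearly and using $M\omega\simeq0.52$, we find $\rho_*\lesssim0.72\,\Delta t_{\rm echo}/M$. This neglects any dependence of the reflection phase on spin.

Now take a regular catalog, $\rho_j=\rho_{\max}j^{-1/3}$, extending well below $\rho_*$. Bounding the sum $I$ by an integral gives

$$\frac{I}{\rho_{\max}^2}\gtrsim\frac{3\sqrt\pi}{2b}\operatorname{erfc}(b),\qquad b=\frac{\rho_*}{\rho_{\max}} . \tag{14}$$

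The amplitude gain $\sqrt I/\rho_{\max}$ is about 2.2 at $b=1/3$ and 4.8 at $b=1/10$. Table I shows where these values are reached.

**TABLE I.** Estimated SNR of the loudest event at which a regular catalog gives each gain. The first and last rows are about the ends of the delay range in Ref. [9]. GW250114 has $\rho\simeq77$ [16].

| $\Delta t_{\rm echo}/M$ | $\rho_*$ | gain 2.2 | gain 4.8 |
|---|---|---|---|
| 36 | 26 | 78 | 260 |
| 100 | 72 | 220 | 720 |
| 870 (Planck distance) | 630 | 1900 | 6300 |

For a well-timed pulse with random phase, the same integral comparison applied to Eq. (6) gives

$$G\ge y^{3/2}\Big[F(\sqrt y)-F\big(\sqrt y\,(N+1)^{-1/3}\big)\Big],\qquad F(z)=2\arctan z-\frac{z^2-\ln(1+z^2)}{z^3},$$

where $y=A^2\rho_{\max}^2/2$. Take $N=200$, $K=10^3$ and $\alpha=0.01$, so that $\ln(K/\alpha)=11.5$. At $y=4.1$ the right side is 11.8. The mean of the statistic thus passes the threshold at $A\rho_{\max}\simeq2.9$. The loudest event alone needs $A\rho_{\max}\simeq4.8$.

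## V. Conclusions and discussions

We have determined how the echo threshold depends on the size of a catalog. Testing p-values for uniformity, as in Ref. [4], improves more slowly than waiting for a louder event. Scanning the delay separately in each event recovers at best the loudest-event threshold. The statistic (5) goes below that threshold, and it is asymptotically optimal for phase-locked echoes.

We have not improved the observational limit of Ref. [9], which would require running the search on strain data. Our estimates suggest gains of order two at present SNRs for short delays. For a surface at a Planck distance, a comparable coherent gain needs the SNRs of third-generation detectors.

The results rest on three idealizations. First, the noise is Gaussian, so a real search must calibrate $\Lambda_k$ with off-source data. Second, the window contains no remainder of the main signal. Such a remainder would be phase-locked and would stack like an echo. Third, the bank contains the true model, and the sharp constants use the slot assumption with large $K$. The guarantees (7) and (8) need neither slots nor a Euclidean population.

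Applying Eq. (5) to the fourth observing run is the natural next step.

## Appendix A: Power of the search

We prove Theorem 1. Fix one event, drop its index, and let $s=A\rho$. Denote its terms in Eqs. (5) and (6) by $\Lambda$ and $g$. Let $y_a$ be the eigenvalues of $A^2C$, and put

$$B=A^2\,\mathbb E(X|WX),\qquad Q=A^2(m|S^{-1}m).$$

Both $W$ and $S^{-1}$ lie between 0 and 1, and $W+S^{-1}=1$. Hence

$$B+Q=A^2\|m\|^2+\sum_a\frac{y_a^2}{1+y_a}\le4g,\qquad \operatorname{tr}W^2=\sum_a\frac{y_a^2}{(1+y_a)^2}\le B. \tag{A1}$$

The first inequality uses $y-\ln(1+y)\ge y^2/[2(1+y)]$, which follows by comparing derivatives.

Substituting $x=n+tAX$ gives

$$\mathbb E\Lambda=\tfrac12\big(\operatorname{tr}W-\ln\det S\big)+\tfrac12t^2B+\big(t-\tfrac12\big)Q=g+\tfrac12(t^2-1)B+(t-1)Q\ \ge\ g .$$

Given $X$, the variance of $\Lambda$ over $n$ is $\frac12\operatorname{tr}W^2+\|tAWX+AS^{-1}m\|^2$. Its mean over $X$ is at most $B/2+2t^2B+2Q$.

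The conditional mean of $\Lambda$ is, up to a constant, $\frac12t^2A^2(X|WX)+tA^2(S^{-1}m|X)$. We have $(X|WX)\le\rho^2$ and $(S^{-1}m|X)^2\le\rho^2(m|S^{-1}m)$. The variance of this conditional mean is therefore at most $\frac12t^4s^2B+2t^2s^2Q$.

Adding the two contributions and using (A1),

$$\operatorname{Var}\Lambda\le\tfrac52t^4(1+s^2)(B+Q)\le10t^4(1+s^2)\,g .$$

Summing over the independent events and applying Chebyshev's inequality proves Eq. (8). ∎

## Appendix B: Limits on other searches

Write $D(Y\Vert n)$ for the Kullback–Leibler divergence of the distribution of $Y$ from the standard Gaussian.

**Lemma.** *If $\delta$ is bounded, has mean zero and is independent of $n$, then $D(n+\delta\Vert n)\le\psi(q)$, where $q^4=\mathbb E\|\delta\|^4$.*

*Proof.* Convexity of the divergence gives the bound $\mathbb E\|\delta\|^2/2\le q^2/2$.

For the quartic bound we use the filtering representation of Refs. [17]. Let $Y_t=t\delta+\beta_t$, with $\beta_t$ a standard Brownian motion, and define

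$$f(t,y)=\ln\mathbb E\,e^{(\delta|y)-t\|\delta\|^2/2}.$$

The conditional mean and covariance of $\delta$, given the path up to time $t$, are $\mu_t=\nabla f(t,Y_t)$ and $\Gamma_t=\nabla^2f(t,Y_t)$. The innovation theorem [18] states that $dY_t=\mu_t\,dt+d\tilde\beta_t$, where $\tilde\beta$ is a standard Brownian motion in the filtration of $Y$.

Since $\partial_tf=-\frac12(\Delta f+\|\nabla f\|^2)$, Itô's formula gives

$$df=\tfrac12\|\mu_t\|^2dt+(\mu_t|d\tilde\beta_t),\qquad d\mu_t=\Gamma_t\,d\tilde\beta_t .$$

Now $\mu_0=0$. Also $\mathbb E\operatorname{tr}\Gamma_t^2\le\mathbb E(\operatorname{tr}\Gamma_t)^2\le q^4$, by Jensen's inequality. Thus $\mathbb E\|\mu_t\|^2\le tq^4$, and

$$D(n+\delta\Vert n)=\mathbb Ef(1,Y_1)=\tfrac12\int_0^1\mathbb E\|\mu_t\|^2dt\le q^4/4 .\qquad∎$$

**Proof of Theorem 2.** The likelihood ratio of model $k$ factors as

$$\ln L_k=Y+\ln L^c,\qquad Y=\sum_i\Big[A(m_i|x_i)-\tfrac12A^2\|m_i\|^2\Big].$$

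Here $L^c$ is the likelihood ratio of the centered signals $A(X_i-m_i)$, evaluated at $x_i-Am_i$.

Under model $k$, $Y$ has mean $A^2I/2$ and variance at most $A^2I(1+A^2\rho_{\max}^2)$. The lemma gives $\mathbb E\ln L^c\le U$. The total divergence is therefore at most $A^2I/2+U$. Reducing the data to the decision of the test cannot increase it, which proves (i).

For (ii) we use a truncated second moment, as is usual in detection theory [19]. Because $z\ln z\ge-e^{-1}$, we have $\mathbb E\max(\ln L^c,0)\le U+e^{-1}$. Put $T=A^2I/2+u+v$. By the inequalities of Chebyshev and Markov, the last two terms of Eq. (9) bound $\Pr_k(\ln L_k>T)$.

Let $\tilde L=K^{-1}\sum_kL_k\mathbf 1\{\ln L_k\le T\}$. The $L_k$ depend on different slots, so they are independent under the null hypothesis. Under that hypothesis $\tilde L$ has mean at most 1 and variance at most $e^T/K$. If $\varphi\in[0,1]$ is the test, then $\mathbb E_0[\varphi\tilde L]\le\alpha+(e^T/K)^{1/2}$. The average power exceeds $\mathbb E_0[\varphi\tilde L]$ by at most $\Pr_k(\ln L_k>T)$. This proves (ii).

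For (iii), multiply each $x_i$ by an independent random sign $\epsilon_i$. Neither the decision nor the noise distribution changes. The power thus equals the power against the signals $\epsilon_iX_i$, which have mean zero and norm at most $\rho_i$. ∎

**Proof of Theorem 3.** By invariance, the power is unchanged if each echo receives an independent random sign and an independent, uniformly chosen slot. Condition also on the shape of each echo within its slot. An event with echo SNR $s\le A\rho_i$ then has likelihood ratio

$$L=\frac1K\sum_k\ell_k,\qquad \ell_k=e^{-s^2/2}\cosh(sz_k),$$

where the $z_k$ are independent standard normal variables under the null hypothesis.

Let $H^2=\mathbb E_0(\sqrt L-1)^2$. For $1\le p\le2$ we have $(\sqrt L-1)^2\le|L-1|^p$.

If $s\le1$, the choice $p=2$ gives $H^2\le(\cosh s^2-1)/K\le s^4/K$.

If $s>1$, we use the von Bahr–Esseen inequality [20]. It states that $\mathbb E|\sum Z_k|^p\le2\sum\mathbb E|Z_k|^p$ for independent centered $Z_k$ and $1\le p\le2$. We also have

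$$\mathbb E_0|\ell_k-1|^p\le2\,\mathbb E_0\ell_k^p\le2e^{p(p-1)s^2/2}.$$

Since $s^2\le2r\ln K$, it follows that $H^2\le4K^{-(p-1)(1-rp)}$. Choose $p=(1+r)/(2r)$.

In both cases $H^2\le4s^4K^{-(1-r)^2/(4r)}$. The total variation distance between two product distributions is at most $(\sum_iH_i^2)^{1/2}$, which gives Eq. (10). ∎

## Appendix C: Thresholds for a Euclidean catalog

Write $\lambda=(A\rho_c)^3$. Integrating $\psi'(s)$ against the tail bound $(A\rho_0/s)^3$ gives

$$N\langle\psi(A\rho)\rangle\le\lambda\Big(\int_0^{\sqrt2}ds+\int_{\sqrt2}^\infty\frac{ds}{s^2}\Big)=\frac{3\lambda}{\sqrt2}. \tag{C1}$$

Since $q_i\le2\rho_i$, we always have $\langle U\rangle\le12\sqrt2\,\lambda$. If $m_i=0$, then $q_i\le\rho_i$ and $\langle U\rangle\le3\lambda/\sqrt2$. Powers are bounded, so limits in probability over catalogs carry over to the averaged power.

**Proof of Theorem 4(a).** The law of large numbers gives $I/(NJ)\to1$, so $A^2I/(2\ln K)\to\theta^2$. Also $A^2\rho_{\max}^2/\ln K$ is of order $N^{-1/3}$ in probability. For $\theta>1$, the bound (8) tends to zero, because $G\ge A^2I/2$.

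For $\theta<1$, note that $\lambda/\ln K=O(\sqrt{\ln K/N})\to0$, so $U/\ln K\to0$. Choose $u=v=\frac14(1-\theta^2)\ln K$ in Eq. (9). Every term except $\alpha$ then tends to zero. ∎

**Proof of Theorem 4(b).** Here $\lambda=\theta^3\ln K/\kappa\to\infty$ and $A\rho_0\to0$. An event with $s=A\rho$ contributes

$$g(s)=\tfrac12\operatorname{tr}\big[s^2c(s/A)-\ln\big(1+s^2c(s/A)\big)\big]\le\psi(s)$$

to $G$, where the inequality uses $\operatorname{tr}c(\rho)\le1$. Integration by parts gives

$$\int_0^\infty\frac{z^2-\ln(1+z^2)}{z^4}\,dz=\frac23\int_0^\infty\frac{dz}{1+z^2}=\frac\pi3 .$$

By dominated convergence, $\langle G\rangle/\lambda=3\int_{A\rho_0}^\infty g(s)\,s^{-4}ds\to\frac\pi2\operatorname{tr}c^{3/2}=\kappa$.

Events with $s>\sqrt\lambda$ contribute at most $\frac32\sqrt\lambda$ to $\langle G\rangle$. The sum over the other events has variance at most $\frac34\lambda^{3/2}$, since $g^2\le s^4/4$. Hence $G/\ln K\to\theta^3$ in probability. Moreover $A^2\rho_{\max}^2$ is of order $\lambda^{2/3}$. The bound (8) therefore tends to zero for $\theta>1$.

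For the converse, set $I=0$, $u=1$ and $v=(1-\eta)\ln K$ in Eq. (9). Average with (C1), take the limit, and then let $\eta\to0$. ∎

**Proof of Theorem 4(c).** For $t>0$ we have $\Pr(\rho_{\max}>t\rho_c)\le t^{-3}$ and

$$N\big\langle\rho^4\,\mathbf 1\{\rho\le t\rho_c\}\big\rangle\le3t\rho_c^4 .$$

Together with the limiting distribution of $\rho_{\max}/\rho_c$, these show that $\sum_i\rho_i^4/\rho_{\max}^4$ is bounded in probability. Take $r=\max(\theta^2,1/3)$ in Eq. (10). The excess over $\alpha$ is of order $\ln K$ times a negative power of $K$, and so vanishes. ∎

**Proof of Theorem 5.** (a) The p-values are independent, with a common distribution function $F_A$. Randomize the sign of the echo, and apply the lemma and Pinsker's inequality. This gives

$$\sup_p|F_A(p)-p|\le\frac{A^2\langle\rho^2\rangle}{\sqrt8}=\frac{3A^2\rho_0^2}{\sqrt8}.$$

The distance between the empirical distribution and $F_A$ is stochastically no larger than the null KS distance. The KS statistic, scaled by $\sqrt N$, is thus bounded in distribution by its null counterpart plus $3\sqrt N A^2\rho_0^2/\sqrt8$. This shift vanishes when $A=o(N^{-1/4})$, and the limiting null distribution is continuous.

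(b) Apply parts (i) and (iii) of Theorem 2, and average over catalogs. Convexity of $P\mapsto\mathrm{kl}(\max(P,\alpha),\alpha)$ and Eq. (C1) give $\mathrm{kl}(P,\alpha)\le3\lambda/\sqrt2$.

(c) At $A=a/\sqrt{NJ}$ we have $G\ge A^2I/2\to a^2/2$ and $A\rho_{\max}\to0$. The bound (8) is then as small as desired for a large fixed $a$. Conversely, Theorem 2(i) gives $\mathrm{kl}(P,\alpha)\le NJA^2/2+12\sqrt2\,\lambda$, which vanishes when $A=o(N^{-1/2})$. ∎
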